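# Order closed convex sets in Banach lattices and Owari's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owari's problem asks in which Banach lattices every order closed convex set is closed for the weak topology of the order continuous dual. We solve it for all Banach lattices with the countable sup property, and so for all Banach function spaces over σ-finite measures. A function space has the property exactly when it is order continuous or every bounded sequence has order convergent forward convex combinations. The criterion known for Orlicz spaces fails in general, already for weak $L^p$. For real-valued convex functionals, the Fatou property implies a dual representation on every Orlicz space, but not on every function space. Without the countable sup property the problem is undecidable: for $C[0,1]^{**}$, a positive answer is equivalent to the existence of medial limits.

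## 1. Introduction

Let $X$ be a real Banach lattice with order continuous dual $X_n^\sim$, and write $\sigma=\sigma(X,X_n^\sim)$. A functional $\rho:X\to(-\infty,\infty]$ has the *Fatou property* if its sublevel sets are order closed. It has a *dual representation* if it is a supremum of functions $\varphi-c$ with $\varphi\in X_n^\sim$ and $c\in\mathbb R$. By the Fenchel–Moreau theorem, every proper convex functional with the Fatou property has a dual representation if and only if $X$ satisfies:

> **(P1)** Every order closed convex subset of $X$ is $\sigma$-closed.

The question of when (P1) holds originates in work of Biagini and Frittelli [2] on risk measures. Owari stated it as open [15, p. 3585]. Tantrawan and Leung [16] formulate it as the problem of identifying the Banach lattices with (P1).

### Previous results

- Order continuous lattices have (P1), by Mazur's theorem. So does $L^\infty(\mathbb P)$, by a lemma of Grothendieck; see [3].
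- An Orlicz space $L^\Phi$ over an atomless probability space has (P1) if and only if $\Phi$ or its conjugate satisfies $\Delta_2$. This is due to Delbaen and Owari [4] and Gao, Leung and Xanthos [7].
- The most general result is that of Tantrawan and Leung [16]. Suppose that $X$ is monotonically complete, has a strictly positive order continuous functional, and has their order subsequence splitting property. Then (P1) holds if and only if $X$ or $X^*$ is order continuous.
- For real-valued risk measures on Orlicz spaces, dual representations were known under a $\Delta_2$ condition, under a stronger Fatou property [9], or under law invariance [8]. See also the summary in [10, Appendix B.2].

### New results

A *convexification* of $(x_n)$ is a sequence $(y_n)$ with $y_n\in\operatorname{conv}\{x_k:k\ge n\}$. Consider the following Komlós property.

> **(K)** Every norm bounded sequence in $X$ has an order convergent convexification.

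Delbaen and Owari proved (K) for duals of $\Delta_2$-Orlicz spaces and deduced (P1) for those spaces. We show that, apart from order continuity, (K) is the only source of (P1).

Recall that $X$ has the *countable sup property* if every set with a supremum has a countable subset with the same supremum. This holds whenever $X$ has a strictly positive functional. In particular it holds for Banach function spaces over σ-finite measures, for separable Banach lattices, and for the lattices in the theorem of [16].

A *coherent risk measure* is a decreasing sublinear functional with $\rho(0)=0$ and $\rho(x+r\mathbf 1)=\rho(x)-r$.

**Theorem A.** *A Banach lattice $X$ with the countable sup property has* (P1) *if and only if at least one of the following holds:*

1. *$X$ is order continuous;*
2. *$X_n^\sim$ separates the points of $X$, and $X$ has* (K).

*If a Banach function space containing the constants fails* (P1), *then it carries a coherent risk measure with the Fatou property that majorises no element of $X_n^\sim$.*

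The criterion can be evaluated in concrete spaces. For an increasing $\omega:(0,1]\to(0,\infty)$ with $t/\omega(t)$ increasing, the Marcinkiewicz space $M_\omega$ on $[0,1]$ has the norm
$$\|f\|=\sup_{0<t\le1}\frac{\omega(t)}t\int_0^t f^*.$$

**Theorem B.**

1. *A rearrangement invariant space on $[0,1]$ with upper Boyd index $q_X<\infty$ has* (P1) *if and only if it is order continuous. In particular, for $1<p<\infty$, the space $L^{p,\infty}[0,1]$ fails* (P1), *although its norm dual is order continuous.*
2. *$M_\omega$ has* (P1) *if and only if $M_\omega=L^1$ or*
$$L:=\sup_{N\in\mathbb N}\ \limsup_{t\to0}\frac{\omega(Nt)}{\omega(t)}<\infty .$$

Thus the theorem of [16] is false without its splitting hypothesis. Real-valued functionals behave differently.

**Theorem C.** *Let $X$ be a Banach function space over a probability space, with $L^\infty\subseteq X\subseteq L^1$.*

1. *If $X$ is any Orlicz space, or if $X_n^\sim$ is order continuous, then every convex $\rho:X\to\mathbb R$ with the Fatou property has a dual representation.*
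2. *Some space $X$ with $L^\infty\subseteq X\subseteq L^1$ carries a real-valued coherent risk measure with the Fatou property that majorises no element of $X_n^\sim$.*

We do not characterise (P1) beyond the countable sup property. The last theorem shows that ZFC cannot decide it there, even for a classical space. It was known that *sequential* order closedness is insufficient in non-dominated $L^\infty$-spaces [12]; here order closedness refers to nets.

**Theorem D.** *The following are equivalent.*

1. *A medial limit exists.*
2. *The dual of every AL-space has* (P1).
3. *$C[0,1]^{**}$ has* (P1).

*Hence, if ZFC is consistent, statement 3 is independent of ZFC.*

### Method

The sufficiency in Theorem A uses the selection method of Deng and de Jeu [5, Theorem 4.1]. To extract a sequence from a convergent net, they attach a metric to the band of each term as it is chosen, and make later terms small for all the metrics obtained so far. This suffices because the sequence lies in the band that it generates.

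We run this selection with order continuous functionals, so that its estimates survive convexification. The result replaces weak\* compactness in the proof of the Krein–Šmulian theorem. Neither a predual nor a strictly positive functional is then needed.

For necessity, we build a counterexample from an arbitrary sequence violating (K). Its use of two scales is modelled on the example in [7], which requires particular disjoint sequences.

## 2. Conventions

We write $x_\alpha\xrightarrow{o}x$ if there is a net $h_\beta\downarrow0$ such that, for each $\beta$, eventually $|x_\alpha-x|\le h_\beta$. We use the following standard facts [1, 14].

- Order convergent sequences are order bounded. If $\sum\|v_n\|<\infty$, then $v_n\xrightarrow{o}0$. Hence order closed sets are norm closed.
- Under the countable sup property, order closedness can be tested with sequences.
- $X_n^\sim$ is a norm closed ideal of $X^*$. By Kaplan's theorem [1, Theorem 3.50], the $\sigma$-closure of a convex set equals its closure for the seminorms $x\mapsto\varphi(|x|)$, where $0\le\varphi\in X_n^\sim$.
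- $X$ is order continuous if and only if order bounded disjoint sequences are norm null. $X^*$ is order continuous if and only if norm bounded disjoint sequences in $X$ are weakly null [14, Theorems 2.4.2 and 2.4.14].

Subsequences and convexifications of a convexification are again convexifications. Convexification preserves order limits.

A *Banach function space* is a Banach lattice that is an ideal of $L^0(\mu)$, with $\mu$ σ-finite. Its order continuous dual is the Köthe dual $X'$, which separates points. Order convergence of sequences is dominated almost everywhere convergence. In such a space, (K) is equivalent to:

> **(K′)** Every norm bounded positive sequence has an order bounded convexification.

Indeed, (K′) applied to $(|x_n|)$ gives a convexification $(y_n)$ of $(x_n)$ with $|y_n|\le u$. The sequence $(y_n/u)$, with $0/0=0$, is bounded in $L^2$ of a probability measure equivalent to $\mu$. By weak compactness and Mazur's theorem, it has an almost everywhere convergent convexification.

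## 3. Theorem A: sufficiency

If $X$ is order continuous, then $\sigma$ is the weak topology and Mazur's theorem gives (P1). In the rest of this section, $X$ has the countable sup property and (K), and $X_n^\sim$ separates points.

**Lemma 3.1.** *For each $u\in X_+$ there is $0\le\varphi\in X_n^\sim$ with $\varphi(v)>0$ whenever $0<v\le u$.*

*Proof.* For $0\le\varphi\in X_n^\sim$, the set $N_\varphi=\{x:\varphi(|x|)=0\}$ is a band, and $\varphi$ is strictly positive on its disjoint complement $N_\varphi^d$. The bands $N_\varphi^d$ are directed upwards, so their union $J$ is an ideal. Also $J^d=\bigcap_\varphi N_\varphi=\{0\}$. Hence $u=\sup(J\cap[0,u])$.

By the countable sup property, $u=\sup_n v_n$ with $v_n\in N_{\varphi_n}^d$ and $\|\varphi_n\|\le1$. Put $\varphi=\sum2^{-n}\varphi_n$. The band $N_\varphi^d$ contains every $v_n$, so it contains $u$. ∎

The next proof is the selection of Deng and de Jeu. Compare [5, Corollary 5.14] and its precursor [6, Theorem 4.1], which give unbounded order convergence.

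**Lemma 3.2.** *If $D$ is norm bounded and convex, then each $x\in\overline D^{\,\sigma}$ is the order limit of a sequence in $D$.*

*Proof.* Assume $x=0$, and choose any $x_1\in D$. Once $x_k$ is chosen, let $\varphi_k$ be given by Lemma 3.1 for $u=|x_k|$. By Kaplan's theorem, we can successively choose $x_n\in D$ with
$$\varphi_k(|x_n|)\le 1/n\qquad(k<n).$$
By (K), some convexification $(y_n)$ order converges to a vector $y$. We have $y_n\in D$, and still $\varphi_k(|y_n|)\le1/n$ for $k<n$.

Thus $\varphi_k(|y|)=0$, and so $|y|\wedge|x_k|=0$, for every $k$. It follows that $|y|\wedge|y_n|=0$ for every $n$. Taking the order limit gives $y=0$. ∎

**Lemma 3.3.** *The $\sigma$-closure $B$ of the unit ball is norm bounded.*

*Proof.* Otherwise choose $b_m\in B$ with $\|b_m\|\ge4^m$. By Lemma 3.2, there are $x_{m,n}$ in the unit ball with $x_{m,n}\xrightarrow{o}b_m$ as $n\to\infty$.

The vectors $z_n=\sum_m2^{-m}|x_{m,n}|$ have norm at most one. Hence some convexification $(\sum_n a_n^lz_n)_l$ has an upper bound $u$. For each $m$, we get $2^{-m}\sum_na_n^l|x_{m,n}|\le u$. Letting $l\to\infty$ gives $2^{-m}|b_m|\le u$. So $\|u\|\ge2^m$ for all $m$, which is impossible. ∎

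**Lemma 3.4.** *Let $D_1,D_2$ be disjoint, nonempty, norm bounded, order closed convex sets. Then $\sup_{D_1}\varphi<\inf_{D_2}\varphi$ for some $\varphi\in X_n^\sim$.*

*Proof.* Otherwise $0\in\overline{D_1-D_2}^{\,\sigma}$. Lemma 3.2 gives $a_n\in D_1$ and $b_n\in D_2$ with $a_n-b_n\xrightarrow{o}0$. Some convexification of $(a_n)$ order converges to a point $a\in D_1$. The convexification of $(b_n)$ with the same coefficients also order converges to $a$. So $a\in D_2$, a contradiction. ∎

*Proof of* (P1). Let $C\neq\emptyset$ be order closed and convex, with $0\notin C$. By translation, it suffices to show that $0\notin\overline C^{\,\sigma}$. Since $C$ is norm closed and $B$ is bounded, we may rescale $C$ so that $C\cap B=\emptyset$.

We construct $\varphi_n\in X_n^\sim$ with $\|\varphi_n\|\le1/n$ such that
$$C_n=\{x\in C:\varphi_i(x)\le1\text{ for all }i<n\}$$
is disjoint from $nB$ for every $n$. This holds for $C_1=C$.

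Suppose it holds for $n$, and put $D=C_n\cap(n+1)B$. If $D$ is empty, take $\varphi_n=0$. Otherwise, Lemma 3.4 and scaling give $\varphi_n$ with
$$\sup_{nB}\varphi_n<1<\inf_D\varphi_n .$$
In both cases $\|\varphi_n\|\le1/n$ and $C_{n+1}\cap(n+1)B=\emptyset$.

Every $x\in C$ lies in some $nB$, so $\varphi_i(x)>1$ for some $i$. Thus $x\mapsto(\varphi_n(x))_n$ maps $C$ onto a convex subset of $c_0$ that misses the open unit ball. By Hahn–Banach, there is $a\in\ell_1$ with $\sum a_n\varphi_n\ge1$ on $C$. The functional $\sum a_n\varphi_n$ belongs to $X_n^\sim$ and separates $0$ from $C$. ∎

## 4. Theorem A: necessity

If (P1) holds, then $\{0\}$ is $\sigma$-closed, so $X_n^\sim$ separates points. It remains to disprove (P1) when $X$ has the countable sup property, is not order continuous, and fails (K).

Fix $e>0$ in $X$ and a bounded sequence $(x_j)$ with no order convergent convexification.

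Some net decreases to $0$ with norms bounded away from zero. The countable sup property yields a sequence $w_j\downarrow0$ with $\inf_j\|w_j\|>0$. Take positive norm-one functionals $\psi_i$ with $\psi_i(w_i)=\|w_i\|$. Since $\psi_i(w_j)\ge\|w_i\|$ for $i\ge j$, a weak\* cluster point $\psi\ge0$ satisfies $\inf_j\psi(w_j)>0$. After adding a positive functional to $\psi$, and rescaling $\psi$, $(w_j)$ and $(x_j)$, we may assume
$$\psi(e)=1,\qquad \psi(w_j)\ge3,\qquad|\psi(x_j)|\le1 .$$

Let $\Lambda=\{(s,t)\in\ell_1\times\ell_1:0\le t\le s\}$. On $\Lambda$ define
$$G(s,t)=\sum_j\sqrt{s_jt_j},\qquad T(s,t)=\sum_j(s_jw_j+t_jx_j)-G(s,t)e .$$
The function $G$ is positively homogeneous and superadditive. Therefore
$$C=\{T(s,t)+re:(s,t)\in\Lambda,\ r\ge0\}$$
is a convex cone. Since $\|t\|_1\le\|s\|_1$ and $G(s,t)\le\|s\|_1$, we have
$$\psi(T(s,t))\ge\|s\|_1. \tag{4.1}$$
In particular $-e\notin C$.

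On the other hand, $C$ contains $kw_j+k^{-1}x_j-e$ for all $k,j\in\mathbb N$. Finitely many given elements of $X_n^\sim$ can be made arbitrarily small at $kw_j+k^{-1}x_j$, by choosing first $k$ and then $j$ large. Hence
$$-e\in\overline C^{\,\sigma}\setminus C. \tag{4.2}$$
We shall show that $C$ is order closed.

**Lemma 4.1.** *Let $(s^n,t^n)\in\Lambda$ with $\|s^n\|_1\le M$. After passing to a subsequence, one of the following holds.*

- (α) *$T(s^n,t^n)\xrightarrow{o}T(s,t)$ for some $(s,t)\in\Lambda$.*
- (β) *$T(s^n,t^n)=v_n+\tau y_n$, where $(v_n)$ order converges, $\tau>0$, and $(y_n)$ is a convexification of $(x_j)$.*

*Proof.* We may assume that $(s^n,t^n)$ converges coordinatewise to some $(s,t)\in\Lambda$. For integers $J_n$, split $s^n=s^n_\le+s^n_>$ into its parts on $\{j\le J_n\}$ and $\{j>J_n\}$, and split $t^n$ in the same way. Passing to subsequences, we can choose $J_n\ge n$ and $\gamma,\tau\ge0$ so that each of
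$$\|s^n_\le-s\|_1,\qquad\|t^n_\le-t\|_1,\qquad|G(s^n,t^n)-\gamma|,\qquad\big|\|t^n_>\|_1-\tau\big|$$
is at most $2^{-n}$.

We have $0\le\sum_{j>J_n}s^n_jw_j\le Mw_n\downarrow0$. Errors with summable norms are order null, so
$$T(s^n,t^n)-\sum_{j>J_n}t_j^nx_j\ \xrightarrow{o}\ \sum_j(s_jw_j+t_jx_j)-\gamma e. \tag{4.3}$$

Suppose $\tau=0$. Then the vectors $\sum_{j>J_n}t^n_jx_j$ have summable norms. By Cauchy–Schwarz, $G(s^n_>,t^n_>)\le(M2^{-n})^{1/2}$. Also $G(s^n_\le,t^n_\le)\to G(s,t)$, because $s\mapsto\sqrt s$ is continuous from $\ell_1^+$ to $\ell_2$. Thus $\gamma=G(s,t)$, and (α) holds.

Suppose $\tau>0$. Choose finitely supported probability vectors $a^n$ on $\{j>J_n\}$ with $\|t^n_>-\tau a^n\|_1\le2^{1-n}$. Then (4.3) gives (β) with $y_n=\sum_ja^n_jx_j$. ∎

Now let $c_n=T(s^n,t^n)+r_ne\in C$ order converge to $c$. By (4.1), $\|s^n\|_1+r_n\le\psi(c_n)$, which is bounded. We may therefore assume $r_n\to r$ and apply Lemma 4.1.

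Alternative (β) would make $(y_n)$ order convergent, contrary to the choice of $(x_j)$. So (α) holds and $c=T(s,t)+re\in C$. Thus $C$ is order closed, and (P1) fails by (4.2).

*The risk measure.* Let $X$ be a Banach function space that contains the constants and fails (P1). By Section 3, it is not order continuous and fails (K′). Run the construction with $e=\mathbf 1$ and a bounded positive sequence $(x_j)$ that has no order bounded convexification.

The cone $A=C+X_+$ is order closed. Indeed, let $c_n\ge T(s^n,t^n)$ and $c_n\xrightarrow{o}c$. By (4.1), Lemma 4.1 applies. Alternative (β) would give $0\le\tau y_n\le c_n-v_n$, making $(y_n)$ order bounded. So (α) holds and $c\ge T(s,t)$.

Define $\rho(x)=\inf\{r:x+r\mathbf 1\in A\}$. Since $\psi\ge0$ on $A$, we have $\rho\ge-\psi$. Thus $\rho$ is a coherent risk measure with values in $(-\infty,\infty]$. Its sublevel sets $A-r\mathbf 1$ are order closed.

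If $\varphi\in X_n^\sim$ and $\varphi\le\rho$, then $\varphi\le0$ on $A$. By (4.2), $\varphi(\mathbf 1)\ge0$. This contradicts $\varphi(\mathbf 1)\le\rho(\mathbf 1)=-1$, and Theorem A is proved. ∎

**Corollary 4.2.** *A separable Banach lattice has* (P1) *if and only if it is order continuous.*

*Proof.* An order limit of a convexification of an increasing sequence is the supremum of that sequence. So (K) implies σ-Dedekind completeness. A separable σ-Dedekind complete Banach lattice is order continuous [1, Corollary 4.52]. Now apply Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Suppose that a Banach lattice $X$ contains positive vectors $u^{m,k}_i$, for $m,k\in\mathbb N$ and $1\le i\le N_m$, with the following properties.*

- (a) *$\big\|\bigvee_iu_i^{m,k}\big\|\ge m$ for all $m,k$.*
- (b) *There is $M$ such that, for every choice of indices $i(m,k)$, the family $\{u^{m,k}_{i(m,k)}:m,k\in\mathbb N\}$ has an upper bound of norm at most $M$.*

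*Then $X$ fails* (K).

*Proof.* For each $m$, list as $(P^{m,k})_k$ all partitions of $\mathbb N$ into $N_m$ consecutive intervals, allowing repetitions. By (b), there are vectors $x_n$ of norm at most $M$ such that $x_n\ge u_i^{m,k}$ whenever $n$ lies in the $i$-th interval of $P^{m,k}$.

Suppose a convexification of $(x_n)$ has an upper bound $u$, and fix $m$. Choose $N_m$ of its terms whose coefficient vectors have successive supports. For some $k$, the $i$-th support lies in the $i$-th interval of $P^{m,k}$ for every $i$. The $i$-th chosen term then dominates $u^{m,k}_i$. Hence $u\ge\bigvee_iu_i^{m,k}$, and $\|u\|\ge m$. This cannot hold for all $m$. ∎

### Part 1

Let $D_sf(t)=f(t/s)\mathbf 1_{[0,s]}(t)$ for $0<s<1$. The condition $q_X<\infty$ means that $\|D_s\|\to0$ as $s\to0$. Choose $N_m$ with $\|D_{1/N_m}\|\le1/m$.

Suppose $X$ is not order continuous. Then there are disjoint functions $0\le v_l\le v\in X$ with $\|v_l\|\ge1$. The measures of their supports tend to zero, so we can choose distinct indices $l(m,k)$ with
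$$\sum_{m,k}N_m\,|\operatorname{supp}v_{l(m,k)}|\le1 .$$
We can therefore choose pairwise disjoint functions $u_i^{m,k}\ge0$, each equimeasurable with $v_{l(m,k)}$.

The function $D_{1/N_m}\sum_iu_i^{m,k}$ is equimeasurable with $v_{l(m,k)}$, which gives (a). Each pointwise sum $\sum_{m,k}u^{m,k}_{i(m,k)}$ is equimeasurable with $\sum_{m,k}v_{l(m,k)}\le v$, which gives (b). By Lemma 5.1 and Theorem A, (P1) fails.

The space $L^{p,\infty}$ has $q_X=p$ and is not order continuous. In it, a sum of $n$ disjoint unit vectors has norm $O(n^{1/p})$. So bounded disjoint sequences are weakly null, and the dual is order continuous. ∎

### Part 2: necessity

Suppose $M_\omega\ne L^1$ and $L=\infty$. Then $t/\omega(t)$ and $\omega(t)$ both tend to $0$ as $t\to0$. Choose $N_m$ with $\limsup_{t\to0}\omega(N_mt)/\omega(t)>m$.

Enumerate the pairs $(m,k)$ by $l=1,2,\dots$. Choose $t_l$ successively so that
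$$N_mt_l\le2^{-l},\qquad \omega(N_mt_l)\ge m\,\omega(t_l),$$
and so that $\omega(t_l)$ and $t_l/\omega(t_l)$ are each at most half their preceding values.

Take pairwise disjoint sets $E_i^{m,k}$ of measure $t_l$, and put $u_i^{m,k}=\mathbf 1_{E_i^{m,k}}/\omega(t_l)$. Since $\|\mathbf 1_E\|=\omega(|E|)$, condition (a) holds. For any sum $g=\sum_{m,k}u^{m,k}_{i(m,k)}$, summing two geometric series gives
$$\int_0^tg^*\le\sum_{t_l\le t}\frac{t_l}{\omega(t_l)}+t\sum_{t_l>t}\frac1{\omega(t_l)}\le\frac{4t}{\omega(t)} .$$
So (b) holds with $M=4$, and (K) fails. The unit vectors $u_1^{m,k}$ are disjoint and order bounded, so $M_\omega$ is not order continuous. By Theorem A, (P1) fails.

### Part 2: sufficiency

The space $L^1$ is order continuous, so assume $L<\infty$. We prove (K). Put $c=L+1$ and $h=1/\omega$.

First, $h\in M_\omega$. To see this, fix an integer $N>c$ and $t_0>0$ such that $h(t/N)\le ch(t)$ for $t\le t_0$. For these $t$,
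$$\int_0^th\le\sum_{j\ge0}tN^{-j}h(tN^{-j-1})\le t\,h(t)\sum_{j\ge0}c^{j+1}N^{-j},$$
and the last series converges.

Now let $\|f_n\|\le1$. Then $f_n^*\le h\in L^1$, so $(f_n)$ is uniformly integrable. By the Dunford–Pettis and Mazur theorems, some convexification $(g_n)$ converges almost everywhere to a function $g$. Fatou's lemma gives $\|g\|\le1$. The functions $v_n=|g_n-g|/2$ satisfy $v_n^*\le h$. It suffices to find an order bounded subsequence of $(v_n)$.

Choose $0<\delta_j\le2^{-j}$ with $h(t)\le ch(2^jt)$ for $t\le\delta_j$. Pass to a subsequence with $|\{v_j>1\}|\le\delta_j$, and put $r_j=v_j\mathbf 1_{\{v_j>1\}}$.

For $0<s\le1$ we have $r_j^*(2^{-j}s)\le ch(s)$. This follows from the choice of $\delta_j$ if $2^{-j}s\le\delta_j$, and otherwise the left side is zero. Hence
$$|\{\sup_jr_j>ch(s)\}|\le\sum_{j\ge1}2^{-j}s=s .$$
Thus $(\sup_jr_j)^*\le ch$, and $\sup_jv_j\le1+\sup_jr_j\in M_\omega$. ∎

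## 6. Proof of Theorem C

### Part 1

The functional $\rho$ is finite, convex and norm lower semicontinuous, so it is norm continuous. By translation, it suffices to assume $\rho(0)=0$ and to find, for each $\varepsilon>0$, some $g\in X'$ with $\mathbb E[gx]\le\rho(x)+\varepsilon$ for all $x\in X$.

*Step 1: reduction to a sublinear functional.* Put
$$p(x)=\inf_{t>0}\frac{\rho(tx)+\varepsilon}{t}.$$
This functional is sublinear, and it is finite because $\rho$ has a subgradient at $0$. Since $p\le\rho+\varepsilon$, we have $p\le M\|\cdot\|$ for some $M$.

We check that $p$ has the Fatou property. Let $x_n\xrightarrow{o}x$ and $p(x_n)<c$. Choose $t_n$ with $\rho(t_nx_n)+\varepsilon<ct_n$, and assume $t_n\to t\in[0,\infty]$.

- If $t<\infty$, then $\rho(tx)+\varepsilon\le ct$. This forces $t>0$, and so $p(x)\le c$.
- If $t=\infty$, fix $s>0$. Convexity gives $\rho(sx_n)\le cs$ for large $n$, so $\rho(sx)\le cs$. Letting $s\to\infty$ gives $p(x)\le c$.

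It now suffices to find $g\in X'$ with $\mathbb E[g\,\cdot\,]\le p$.

*Step 2: representations on principal ideals.* For $u\in X$ with $u\ge\mathbf 1$, let
$$D_u=\{g:gu\in L^1,\ \mathbb E[gx]\le p(x)\text{ for all }x\in uL^\infty\}.$$
The sublinear functional $y\mapsto p(uy)$ has the Fatou property on $L^\infty$, and $L^\infty$ has (P1). Hence
$$p(x)=\sup_{g\in D_u}\mathbb E[gx]\qquad(x\in uL^\infty).$$

The set $D=D_{\mathbf 1}$ is nonempty, convex and closed in $L^1$. Testing with $\operatorname{sgn}(g)(|x|\wedge n)$ shows that $\|g\|_{X'}\le M$ for all $g\in D$.

Each $D_u$ is a convex subset of $D$ with the same support function on $L^\infty$. By Hahn–Banach, $D_u$ is dense in $D$ for the $L^1$-norm.

*Step 3: a point of continuity.* We claim that some $g\in D$ has the following property:

> (∗) If $g_j\in D$ and $g_j\to g$ in $L^1$, then $(g_jx)_j$ is uniformly integrable for every $x\in X$.

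We use the fact that a real-valued lower semicontinuous function on the complete metric space $D$ is continuous at every point of a dense $G_\delta$ set.

Suppose $X=L^\Phi$, and let $\Psi$ be the conjugate Young function. Since $D$ is bounded in $X'=L^\Psi$, there is $\lambda>0$ such that $F(g)=\mathbb E\Psi(\lambda|g|)\le1$ on $D$. By Fatou's lemma, $F$ is lower semicontinuous. Let $g$ be a point of continuity, and let $g_j\to g$ in $D$.

The function $\Psi$ is continuous on its effective domain, so $\Psi(\lambda|g_j|)\to\Psi(\lambda|g|)$ in probability. The expectations also converge. By Scheffé's lemma, the convergence holds in $L^1$. Given $x\in X$, choose $\eta>0$ with $\Phi(\eta|x|)\in L^1$. Young's inequality
$$\lambda\eta|g_jx|\le\Psi(\lambda|g_j|)+\Phi(\eta|x|)$$
then gives (∗).

Suppose instead that $X'$ is order continuous. The functions $F_n(g)=\|(|g|-n)^+\|_{X'}$ are lower semicontinuous on $D$, again by Fatou's lemma. Let $g$ be a common point of continuity. Order continuity gives $F_n(g)\to0$. Then (∗) follows from
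$$\mathbb E[|g_jx|\mathbf 1_E]\le n\,\mathbb E[|x|\mathbf 1_E]+F_n(g_j)\|x\| .$$

*Step 4: conclusion.* Take $g$ satisfying (∗), and let $x\in X$. By Step 2, there are $g_j\in D_{\mathbf 1+|x|}$ converging to $g$ in $L^1$. Vitali's theorem gives $\mathbb E[gx]=\lim_j\mathbb E[g_jx]\le p(x)$. ∎

### Part 2

Let $\Omega$ be the set of finite binary words, including the empty word, with $\mathbb P(\{t\})=2^{-2|t|-1}$. For $b\in\{0,1\}^{\mathbb N}$, let $b|n$ be its initial word of length $n$. Let $X$ consist of the functions $x:\Omega\to\mathbb R$ with
$$\|x\|=\sup_b\sum_{n\ge0}2^{-n-1}|x(b|n)|<\infty .$$
This is a Banach function space. Averaging over $b$ shows that $\mathbb E|x|\le\|x\|\le\|x\|_\infty$. Define
$$\hat x(b)=\sum_{n\ge0}2^{-n-1}x(b|n),\qquad\rho(x)=\inf\{r:\hat x+r\ge0\text{ outside a meagre set}\}.$$

By Baire's theorem, $|\rho(x)|\le\|x\|$. The map $x\mapsto\hat x$ is linear and positive, and it preserves constants. So $\rho$ is a real-valued coherent risk measure.

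If $x_n\xrightarrow{o}x$, then $\hat x_n\to\hat x$ pointwise by dominated convergence. Countable unions of meagre sets are meagre, so $\rho$ has the Fatou property.

Suppose $\varphi\in X_n^\sim$ and $-\varphi\le\rho$. Then $\varphi\ge0$. Put $d_t=2^{|t|+1}\mathbf 1_{\{t\}}$, so that $\hat d_t$ is the indicator of the set of branches through $t$. For every $n$,
$$\sum_{|t|=n}\varphi(d_t)\le\rho\Big(-\sum_{|t|=n}d_t\Big)=1 .$$
Hence every word has extensions $t$ with $\varphi(d_t)$ arbitrarily small.

Enumerate the words, and extend the $k$-th word to a word $t_k$ with $\varphi(d_{t_k})\le2^{-k-1}$, for $k\ge1$. Let $S$ be the set of minimal words among the $t_k$, and let $x=\sum_{t\in S}d_t$ pointwise.

Each branch meets $S$ at most once. So $x\in X$, and $\hat x$ is the indicator of a dense open set. Hence $\rho(x)=-1$ and $\varphi(x)\ge1$. But order continuity gives $\varphi(x)=\sum_{t\in S}\varphi(d_t)\le1/2$, a contradiction. ∎

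## 7. Proof of Theorem D

Let $Q=[0,1]^{\mathbb N}$, with coordinate functions $\pi_n$. A *medial limit* is a linear functional $m$ on $\ell_\infty$ with $\liminf\le m\le\limsup$, whose restriction to $Q$ is universally measurable, and which satisfies
$$\int_Qm\,d\nu=m\Big(\Big(\int_Q\pi_n\,d\nu\Big)_n\Big) \tag{7.1}$$
for every Borel probability measure $\nu$ on $Q$. By linearity, (7.1) then holds for all finite signed measures.

Christensen and Mokobodzki showed that medial limits exist under the continuum hypothesis; see [13]. Larson [11] showed that none exist under the Filter Dichotomy, which is consistent with ZFC. So only the equivalences need proof.

The dual of an AL-space is an $\ell_\infty$-sum
$$X=\Big(\bigoplus_{\gamma\in\Gamma}L^\infty(\mu_\gamma)\Big)_\infty$$
with probability measures $\mu_\gamma$, and $\sigma$ is its weak\* topology. Since $C[0,1]^*$ is an AL-space, 2 implies 3.

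### 1 implies 2

Let $m$ be a medial limit. Let $\mathcal K$ be the family of nonempty compact sets $K\subseteq Q$ such that $m|_K$ is continuous. It is closed under finite unions.

For $K\in\mathcal K$, the function $m|_K$ lies in the closed convex hull of $\{\pi_n|_K\}$ in $C(K)$. Otherwise Hahn–Banach would give a signed measure $\lambda$ on $K$ with $\int m\,d\lambda>\sup_n\int\pi_n\,d\lambda$, contradicting (7.1). For each $l\in\mathbb N$ we can thus choose a finitely supported probability vector $a^{K,l}$ with
$$\Big|\sum_na_n^{K,l}\pi_n-m\Big|\le1/l\quad\text{on }K .$$

Closed balls of $X$ are order intervals. By the Krein–Šmulian theorem, it therefore suffices to show that an order closed convex set $C\subseteq[0,\mathbf 1]$ is weak\* closed.

Let $(x_n)$ be a sequence in $C$. Its components define random elements $\xi_\gamma=(x_{n,\gamma})_n$ of $Q$. Universal measurability gives an element $z=(m\circ\xi_\gamma)_\gamma$ of $X$, and
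$$\Big|\sum_na_n^{K,l}x_n-z\Big|\le\big(1/l+\mathbf 1_{\{\xi_\gamma\notin K\}}\big)_\gamma .$$
The right side decreases to $0$ along $\mathcal K\times\mathbb N$, by Lusin's theorem applied to the law of each $\xi_\gamma$. Hence $z\in C$.

Now let $x$ be in the weak\* closure of $C$, and let $F\subseteq\Gamma$ be finite. By Mazur's theorem in $\bigoplus_{\gamma\in F}L^1(\mu_\gamma)$, some sequence in $C$ converges to $x$ almost everywhere in each component $\gamma\in F$. The element $z_F\in C$ associated with this sequence agrees with $x$ in those components. Thus $|z_F-x|\le\mathbf 1_{\Gamma\setminus F}\downarrow0$, and $x\in C$.

### 3 implies 1

A Borel isomorphism between $[0,1]$ and $Q$ identifies their lattices of measures. So $C(Q)^{**}$ has (P1). Consider its convex subset
$$C=\Big\{\sum_na_n\pi_n:a_n\ge0,\ \sum_na_n=1\Big\}.$$
Let $e_n\in Q$ be the unit vectors. A weak\* cluster point of $(\pi_n)$ vanishes at every Dirac measure $\delta_{e_n}$, so it is not in $C$. By (P1), $C$ is not order closed. Take a net
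$$f_\alpha=\sum_na_n^\alpha\pi_n\in C,\qquad f_\alpha\xrightarrow{o}z\notin C .$$

This net also converges weak\*. Evaluation at Dirac measures shows that $m_0(q)=\lim_\alpha\sum_na_n^\alpha q_n$ exists for all $q\in Q$. It defines a positive linear functional on $\ell_\infty$ with $m_0(\mathbf 1)=1$. For every Borel probability measure $\nu$ on $Q$,
$$z(\nu)=m_0\Big(\Big(\int\pi_n\,d\nu\Big)_n\Big). \tag{7.2}$$

We prove measurability by the classical device of enclosing an order limit between semicontinuous functions, which goes back to Kaplan's work on the bidual of $C(K)$. Fix $\nu$ and $\varepsilon>0$. There are $h\ge0$ in $C(Q)^{**}$ and $\alpha_0$ such that $h(\nu)<\varepsilon$ and $|f_\alpha-z|\le h$ for $\alpha\ge\alpha_0$.

Let $\underline f$ and $\overline f$ be the pointwise infimum and supremum of $\{f_\alpha:\alpha\ge\alpha_0\}$. They are semicontinuous, and $\underline f\le m_0\le\overline f$ on $Q$. Since $Q$ is second countable, both are determined by countable subfamilies. Since $C(Q)$ is a sublattice of its bidual, finite infima and suprema of these $f_\alpha$ lie in $[z-h,z+h]$. Monotone convergence therefore gives
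$$z(\nu)-\varepsilon\le\int\underline f\,d\nu\le\int\overline f\,d\nu\le z(\nu)+\varepsilon .$$
As $\varepsilon$ is arbitrary, $m_0$ is $\nu$-measurable with integral $z(\nu)$. By (7.2), it satisfies (7.1).

Finally, put $a_n=m_0(e_n)$. Then $a_n\ge0$ and $\sum_n a_n\le1$. The functional $m_1(q)=m_0(q)-\sum_na_nq_n$ is positive and vanishes on finitely supported sequences. It is universally measurable on $Q$ and satisfies (7.1).

If $m_1(\mathbf 1)=0$, then $m_1=0$, and (7.2) gives $z=\sum_na_n\pi_n\in C$, a contradiction. Hence $m_1/m_1(\mathbf 1)$ is a medial limit. ∎
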